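\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\id}{\mathrm{id}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\h}{\mathfrak h}
\numberwithin{equation}{section}

\begin{document}

\title{Finite solutions of the Yang-Baxter equation detect the genus of virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Yang-Baxter equation, diagonal mappings, biquandle, virtual link, virtual genus, profinite completion}
\subjclass[2020]{Primary: 16T25, 57K12. Secondary: 20E18, 20F67.}

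\begin{abstract}
We study the numbers of colourings of virtual links by finite biquandles, a class of non-degenerate set-theoretic solutions of the Yang-Baxter equation. We show that these numbers determine the virtual genus and that they detect the unknot and the unlinks among all virtual links. We also prove that a virtual link is classical if and only if every finite biquandle colours it in as many ways as its derived quandle does. This is a converse to a theorem of Ishikawa and Tanaka, and it answers, by means of colourings, the question of Fenn, Kauffman and Manturov of how to recognize classical knots. Finally, only finitely many hyperbolic virtual knots can have the same colouring numbers.
\end{abstract}

\maketitle

\section{Introduction}

The Yang-Baxter equation comes from statistical mechanics. It is also the algebraic form of the third Reidemeister move, and therefore its solutions produce invariants of links. The simplest of these invariants come from the solutions on sets, whose study was proposed by Drinfeld \cite{Dr}.

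A \emph{solution} $(X,\sigma,\tau)$ is a set $X$ with a mapping $r(x,y)=(\sigma_x(y),\tau_y(x))$ of $X^2$ to itself such that
\begin{equation}\label{eq:braid}
r_1r_2r_1=r_2r_1r_2,\qquad\text{where } r_1=r\times\id \text{ and } r_2=\id\times r .
\end{equation}
It is \emph{non-degenerate} if all $\sigma_x$ and $\tau_x$ are bijections. In this case there are two \emph{diagonal mappings}
\[U(x)=\sigma_x^{-1}(x)\qquad\text{and}\qquad T(x)=\tau_x^{-1}(x).\]
Etingof, Schedler and Soloviev \cite{ESS} showed that they are invertible when $r$ is an involution. Jedli\v cka and Pilitowska \cite{JP} proved that they are always invertible and deduced that $r$ is a bijection. A \emph{biquandle} \cite{FJK} is a non-degenerate solution with $r(x,U(x))=(x,U(x))$, for all $x\in X$.

Virtual links were introduced by Kauffman \cite{Ka}. They are oriented links in thickened surfaces, considered up to adding and removing empty handles \cite{CKS,Ku}. The least possible genus of the surface is the \emph{virtual genus}, and the links of genus $0$ are the classical ones. A finite biquandle $X$ assigns to each virtual link $L$ the number $\col_X(L)$ of its colourings.

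In their list of problems \cite{FKM}, Fenn, Kauffman and Manturov asked how to tell whether a virtual knot is classical, and how much biquandles know about a link. Normal surface theory can decide classicality in principle (see \cite{MI}). In practice one uses invariants, such as the surface bracket of Dye and Kauffman \cite{DK}, which bound the genus from below. Biquandles settle many individual cases. On the other hand, Bartholomew and Fenn \cite{BF} found a non-trivial virtual knot that no linear biquandle distinguishes from the unknot.

The picture is clearer for classical links. Each biquandle $X$ has a derived quandle $X'$, defined by Soloviev \cite{Sol}, and Ishikawa and Tanaka \cite{IT} constructed a bijection between the colourings of a classical link by $X$ and by $X'$. Quandles of classical links are residually finite by a result of Bardakov, Singh and Singh \cite{BSS}, and finite quandles detect the unknot among classical knots. They fail to do so among virtual knots \cite{Ka}. As far as we know, it has been open whether finite biquandles detect the virtual unknot, let alone classicality or the genus.

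In this paper we settle all three questions. The numbers $\col_X(L)$ determine the virtual genus of $L$ and they detect the unlinks. A link $L$ is classical if and only if $\col_X(L)=\col_{X'}(L)$, for each finite biquandle $X$. Moreover, these numbers determine a hyperbolic virtual knot, among the hyperbolic ones, up to finitely many possibilities. We do not claim that they distinguish all virtual knots, and we obtain no bound on the size of the biquandles that are needed.

The invertibility of the diagonal gives a direct proof that every biquandle comes from a group factorized exactly into two subgroups, and such a factorization turns colourings into homomorphisms from the group of the link exterior. The main difficulty is to find enough \emph{finite} factorizations. For this we use the theory of special cube complexes.

The sections are arranged in the following way. In Section~\ref{sec:exact} we represent biquandles by exact factorizations [Theorem~\ref{thm:exact}] and in Section~\ref{sec:col} we translate colourings into this language [Proposition~\ref{prop:col}]. In Section~\ref{sec:fin} we construct finite quotients in which the top and the bottom of the thickened surface stay apart [Theorem~\ref{thm:sep}]. In Section~\ref{sec:pro} we enlarge them to finite solutions [Proposition~\ref{prop:proj}]. Section~\ref{sec:genus} contains the main results [Theorems~\ref{thm:main} and~\ref{thm:classical}].

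\section{Exact factorizations}\label{sec:exact}

This section relates biquandles to factorized groups. Lemma~\ref{lm:biq} goes back to Weinstein and Xu \cite{WX}, and Theorem~\ref{thm:exact} is a form of results of Lu, Yan and Zhu \cite{LYZ} and Soloviev \cite{Sol}. We give direct proofs, the second based on the following result.

\begin{fact}[{\cite[Theorem 3.3 and Corollary 3.4]{JP}}]\label{fact:JP}
In a non-degenerate solution the mappings $U$, $T$ and $r$ are bijections.
\end{fact}

Hence the bijectivity of $r$ need not be assumed, and biquandles form a variety of algebras with the operations $\sigma,\sigma^{-1},\tau,\tau^{-1}$. We write $r^{-1}(x,y)=(\hat\sigma_x(y),\hat\tau_y(x))$. Each $\hat\sigma_x$ is a bijection, with $\hat\sigma_x^{-1}(y)=\tau_{\sigma_y^{-1}(x)}(y)$. The \emph{derived quandle} $X'$ is the set $X$ with $r'(x,y)=(\sigma_x\hat\sigma_x^{-1}(y),x)$.

\begin{de}
A \emph{system} $\Sy=(\Pi,H^-,H^+,Q)$ consists of a group $\Pi$, two subgroups $H^\pm$ and a left $\Pi$-set $Q$ with a mapping $\partial\colon Q\to\Pi$ such that $\partial(gx)=g\partial(x)g^{-1}$ and $\partial(x)x=x$. A \emph{morphism} is a group homomorphism sending $H^-$ into $H^-$ and $H^+$ into $H^+$, together with an equivariant mapping of the sets that commutes with $\partial$. A system is \emph{finite} if $\Pi$ and $Q$ are finite, and \emph{exact} if $\Pi=H^-H^+$ and $H^-\cap H^+=1$.
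\end{de}

In an exact system we can write uniquely $\partial(x)=x^-(x^+)^{-1}$ with $x^\pm\in H^\pm$.

\begin{lemma}\label{lm:biq}
Let $\Sy$ be an exact system. Then $Q$ is a biquandle, where
\begin{equation}\label{eq:r}
r(x,y)=(u,v)\quad\Leftrightarrow\quad u=x^-y\ \text{ and }\ x=u^+v .
\end{equation}
Its derived quandle is given by $r'(x,y)=(\partial(x)y,x)$. If $r(x,y)=(u,v)$ then
\begin{equation}\label{eq:three}
x^-y^-=u^-v^-,\qquad x^-y^+=u^+v^-,\qquad x^+y^+=u^+v^+ .
\end{equation}
\end{lemma}

\begin{proof}
The equality $\partial(u)=x^-\partial(y)(x^-)^{-1}$ shows that $h=(u^+)^{-1}x^-y^+$ equals $(u^-)^{-1}x^-y^-\in H^-$. Then $\partial(v)=(u^+)^{-1}\partial(x)u^+=h\,(x^+y^+)^{-1}u^+$, and \eqref{eq:three} follows by uniqueness.

By \eqref{eq:three}, the bijection $(x,y,z)\mapsto(x,x^+y,x^+y^+z)$ conjugates $r_1,r_2$ to $r'_1,r'_2$. These satisfy \eqref{eq:braid} since $\partial$ is equivariant.

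The mappings $\sigma_x$ are clearly bijections. Given $y$ and $v$, write $v^-(y^+)^{-1}=k^{-1}h$ with $k\in H^+$ and $h\in H^-$. If $r(x,y)=(u,v)$ then $u^+=k$ by \eqref{eq:three}, so $x=kv$. Conversely, for $x=kv$ and $u=hy$ we get $\partial(x)=hy^+(v^+)^{-1}k^{-1}$ and $\partial(u)=hy^-(v^-)^{-1}k^{-1}$. Hence $x^-=h$, $u^+=k$ and $r(x,y)=(u,v)$. Thus $\tau_y$ is a bijection. Finally, $\partial(x)x=x$ gives $U(x)=(x^-)^{-1}x=(x^+)^{-1}x$, that is, $r(x,U(x))=(x,U(x))$.
\end{proof}

Morphisms of exact systems preserve the factors $x^\pm$, so they induce homomorphisms of biquandles. Note also that the relations \eqref{eq:three} formally imply
\begin{equation}\label{eq:conj}
x^-\partial(y)(x^-)^{-1}=\partial(u)\qquad\text{and}\qquad u^+\partial(v)(u^+)^{-1}=\partial(x),
\end{equation}
whenever $\partial(z)$ stands for $z^-(z^+)^{-1}$.

\begin{theorem}\label{thm:exact}
Every biquandle $X$ is the biquandle of an exact system.
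\end{theorem}

\begin{proof}
Throughout, $r(x,y)=(u,v)$. Let $G=\langle X\mid xy=uv\rangle$ and let $\Pi$ be generated by symbols $x^\pm$, for $x\in X$, subject to \eqref{eq:three}. Let $H^\pm$ be the images of the two homomorphisms $g\mapsto g^\pm$ from $G$ to $\Pi$, and put $\partial(x)=x^-(x^+)^{-1}$.

The first coordinates of \eqref{eq:braid} for $r$ and for $r^{-1}$, and of $r_2r_1r_2^{-1}=r_1^{-1}r_2r_1$, show that $x^-\mapsto\sigma_x$, $x^+\mapsto\hat\sigma_x$ is an action of $\Pi$ on $X$. The mapping $\partial$ is equivariant by \eqref{eq:conj}, and $\partial(x)x=x$ since $X$ is a biquandle. As \eqref{eq:r} holds, it remains to prove exactness.

For $q\in X$ define $s_q\colon G\to G$ by $s_q(g)=gz$, where $z=(g^-)^{-1}q\in X$. Then $s_q(g)=h$ if and only if $g=hz^{-1}$ for some $z$ with $U(z)=(h^-)^{-1}q$. The diagonal $U$ is a bijection, and so $s_q$ is a bijection. Now $\partial(q)g^-H^+=s_q(g)^-H^+$, so $\partial(q)$ permutes the cosets $g^-H^+$. Since $H^-$ and $\partial(X)$ generate $\Pi$, we obtain $\Pi=H^-H^+$.

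Let $\ell_g$ be the left translation of $G$ by $g$. We have $\ell_gs_q=s_{g^-q}\ell_g$. We claim that $x^-\mapsto\ell_x$, $x^+\mapsto s_x^{-1}\ell_x$ is an action of $\Pi$ on $G$. The first two relations in \eqref{eq:three} are immediate and the third one reduces to $s_us_x=s_{\partial(u)x}s_u$. Conjugation by $\ell_g$ permutes these identities, so it suffices to evaluate them at $1$, where they read $xy=uv$. In this action $H^+$ fixes $1$, whereas $g^-$ sends $1$ to $g$. Hence $H^-\cap H^+=1$.
\end{proof}

\section{Colourings}\label{sec:col}

Here we describe colourings as morphisms of systems. For classical links a description of this kind appears in \cite{BGPR}.

Let a virtual link $L$ be represented in $\Sigma\times I$, where $I=[-1,1]$ and $\Sigma$ is a closed oriented surface each component of which carries a part of $L$. The crossings cut a diagram of $L$ into \emph{edges}. At a crossing, one corner lies to the left of both strands and the opposite corner to the right of both. There are two ways around the crossing from the first corner to the second. Let $x,y$ be the edges met, in this order, on the way that crosses the upper strand first, and let $u,v$ be those met on the other way. A \emph{colouring} by a biquandle $X$ is a mapping $c$ from edges to $X$ with $r(c(x),c(y))=(c(u),c(v))$ at each crossing. The number $\col_X(L)$ of colourings depends only on $L$ and $X$ \cite{FJK}.

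A representative is \emph{minimal} if the total genus of $\Sigma$ is the least possible and, subject to this, $\Sigma$ has the most components. We fix a minimal representative and call the links over the components of $\Sigma$ the \emph{parts} of $L$.

Consider one part, so that $\Sigma$ is connected. Let $M$ be the exterior of the link in $\Sigma\times I$ and put $\Sigma_\pm=\Sigma\times\{\pm1\}$. Choose a base point on a vertical segment missing the link. Then $\pi=\pi_1M$ contains $\Gamma^\pm=\pi_1\Sigma_\pm$, and the projection to $\Sigma$ makes both subgroups retracts of $\pi$. For the $j$-th component of the link let $P_j\le\pi$ be a peripheral subgroup, and let $m_j\in P_j$ be the meridian that passes under the component from left to right. The \emph{system of the part} is
\[\Big(\pi,\ \Gamma^-,\ \Gamma^+,\ \bigsqcup\nolimits_j\pi/P_j\Big),\qquad \partial(gP_j)=gm_jg^{-1}.\]
We say that two subgroups of a group are \emph{separated} if no non-trivial element of one is conjugate to an element of the other.

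\begin{fact}[Annulus theorem \cite{CF,JS}]\label{fact:ann}
Let $W$ be a compact orientable irreducible $3$-manifold with incompressible boundary. If the groups of two distinct boundary components are not separated in $\pi_1W$ then these components are joined by a properly embedded incompressible annulus.
\end{fact}

\begin{lemma}\label{lm:min}
All regions of a diagram of a part are discs. A part of genus $0$ is a non-split classical link. For a part of positive genus, $M$ is irreducible with incompressible boundary, and $\Gamma^-$, $\Gamma^+$ are separated in $\pi$.
\end{lemma}

\begin{proof}
Every simple closed curve in $\Sigma$ that misses a diagram bounds a disc that misses the diagram. Otherwise we cut along the curve, cap off and discard an empty component, which lowers the genus or raises the number of components. This proves the first claim.

A splitting sphere in genus $0$, or an essential sphere in $M$ in positive genus, bounds a ball containing some components of the link. After shrinking the ball we find a forbidden curve. An irreducible manifold with a compressible boundary torus is a solid torus, so $\partial M$ is incompressible in positive genus. Finally, an incompressible annulus from $\Sigma_-$ to $\Sigma_+$ is isotopic in $\Sigma\times I$ to a vertical one \cite{Wa}. It would also give a forbidden curve, so Fact~\ref{fact:ann} applies.
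\end{proof}

\begin{proposition}\label{prop:col}
Let $\Sy_1,\dots,\Sy_t$ be the systems of the parts of $L$ and let $\Sy$ be an exact system. There is a bijection, natural in $\Sy$, between the colourings of $L$ by the biquandle of $\Sy$ and the families of morphisms $(\Sy_i\to\Sy)_{i\le t}$.
\end{proposition}

\begin{proof}
We may assume that $t=1$ and, after adding curls, that each component passes through a crossing. The cell decomposition of $\Sigma$ dual to the diagram has one square for each crossing. Cut $\Sigma\times I$ into the cubes over these squares, and cut each cube by a disc between the two strands. Each half, with its strand removed, deformation retracts onto its twice punctured boundary. Retract the punctured vertical faces onto their boundaries and collapse the vertical edges.

We obtain a presentation of the fundamental groupoid $\mathcal P$ of $M$, with one object for each region. Each edge $e$ gives two generators $e^-$ and $e^+$, which lead from its left region to its right region under and over the link. Each crossing gives the relations \eqref{eq:three}, coming from the bottom, middle and top discs. The loop $m_e=e^-(e^+)^{-1}$ is a meridian.

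Call a functor $\Phi\colon\mathcal P\to\Pi$ \emph{admissible} if $\Phi(e^\pm)\in H^\pm$, for all $e$. By Lemma~\ref{lm:biq}, colourings $c$ are in bijection with the pairs $(\Phi,c)$ such that $\Phi$ is admissible and, for all edges and crossings,
\begin{equation}\label{eq:pair}
\partial c(e)=\Phi(m_e),\qquad c(u)=\Phi(x^-)c(y),\qquad c(x)=\Phi(u^+)c(v).
\end{equation}
Indeed, the first condition forces $\Phi(e^\pm)=c(e)^\pm$.

Choose a dual path $w$ from the base region to each other region, and let $w^\pm$ be its two copies in $\mathcal P$. A functor $\Phi$ is given by a homomorphism $\varphi\colon\pi\to\Pi$ and arbitrary values $\Phi(w^+)$. It is admissible if and only if $\varphi(\Gamma^\pm)\le H^\pm$ and $\Phi(w^\pm)\in H^\pm$, for all $w$. Since $\Phi(w^-)\Phi(w^+)^{-1}=\varphi(w^-(w^+)^{-1})$, exactness shows that each $\varphi$ with $\varphi(\Gamma^\pm)\le H^\pm$ has exactly one admissible extension.

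Now fix $\Phi$ and choose one edge $e$ on each component. The last two conditions in \eqref{eq:pair} transport $c(e)$ along the component and, by \eqref{eq:conj}, they preserve the first condition. After a full turn they require $\Phi(l_e)c(e)=c(e)$, where $l_e$ is the longitude on the left side of the component. Thus $c$ is the choice, for each component, of an element of $\partial^{-1}(\Phi(m_e))$ fixed by $\Phi(l_e)$. Such an element is automatically fixed by $\Phi(m_e)$. Moved to the base region, this is the same as an equivariant mapping $\bigsqcup\pi/P_j\to Q$ that commutes with $\partial$.
\end{proof}

\section{Finite quotients}\label{sec:fin}

The two factors of an exact system are separated. So a finite exact system can only see those finite quotients of $\pi$ in which $\Gamma^-$ and $\Gamma^+$ remain separated. The aim of this section is to show that there are many such quotients.

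\begin{de}
Let $H,K\le G$. We say that $H$ is \emph{independent of} $K$ if $K$ has a subgroup $K_0$ of finite index with the following property. For each $\Lambda\le H$ of finite index there is a normal subgroup $N$ of finite index in $G$ with $K_0\le N$ and $N\cap H\le\Lambda$.
\end{de}

We call a non-positively curved cube complex \emph{special} if its hyperplanes are embedded and two-sided, distinct edges at a vertex are dual to distinct hyperplanes, and two edges at a vertex that are dual to crossing hyperplanes span a square. For compact complexes this agrees with \cite{HW08} up to a finite cover, and it passes to covers. A group is \emph{virtually special} if a subgroup of finite index is the fundamental group of a compact special complex. Finitely generated virtually free groups are examples.

\begin{fact}\label{fact:special}\leavevmode
\begin{enumerate}
\item A word-hyperbolic fundamental group of a compact orientable irreducible $3$-manifold is virtually special \cite{Ag,Wi}.
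\item Let $C$ be a compact special complex with $\pi_1C$ word-hyperbolic. Each quasiconvex subgroup acts cocompactly on a convex subcomplex of the universal cover \cite{Ha}. Each product of finitely many quasiconvex subgroups is closed in the profinite topology \cite{HW08,Mi}.
\end{enumerate}
\end{fact}

The next lemma is a version of the trivial wall projections of Haglund and Wise \cite{HW12} and Shepherd \cite{Sh}. The proof uses Shepherd's description of the canonical retraction.

\begin{lemma}\label{lm:cube}
Let $G$ be word-hyperbolic and virtually special. Let $H,K$ be quasiconvex subgroups such that $H\cap gKg^{-1}$ is finite, for all $g\in G$. Then $H$ is independent of $K$.
\end{lemma}

\begin{proof}
Let $G_0=\pi_1C$ be normal of finite index in $G$, with $C$ compact and special. The groups $G_0\cap gKg^{-1}$ are conjugate in $G_0$ to finitely many groups $K_1,\dots,K_s$. Let $H_0=H\cap G_0$ and $K_i$ act cocompactly on convex subcomplexes $Y$ and $Z_i$ of the universal cover $\tilde C$. As $G_0$ is torsion-free, $H_0$ meets all conjugates of $K_i$ trivially.

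\emph{Step 1. The number of hyperplanes crossing both $Y$ and $aZ_i$ is bounded, for $a\in G_0$.}
These are the hyperplanes crossing the gate projection $B$ of $aZ_i$ to $Y$. If $d$ is the distance from $Y$ to $aZ_i$ then $B\times[0,d]$ embeds isometrically between them. By hyperbolicity, either $d$ or the diameter of $B$ is at most a constant $d_0$. In the second case $B$ has bounded size. In the first case consider the pairs $(y,bK_i)$, where $y$ is a vertex of $Y$ within distance $d_0$ of $bZ_i$. They form finitely many $H_0$-orbits. Distinct vertices $y$ of $B$ give pairs $(y,aK_i)$ in distinct orbits, since $H_0\cap aK_ia^{-1}=1$. So $B$ has bounded size again.

\emph{Step 2. The choice of a cover.}
Among the $R$ hyperplanes that separate two vertices of $Y$ at distance $R$ there is a nested chain of length at least $R/\dim C$. A connected subcomplex crossing both ends of the chain crosses all its members. By Step~1 we can fix $R$ such that any two vertices of $Y$ at distance $R$ are separated by hyperplanes $\h,\h'$ that do not both cross any one $aZ_i$. Up to $H_0$, finitely many pairs $(\h,\h')$ suffice.

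The set $E_i(\h)=\{a\in G_0: \h\text{ crosses }aZ_i\}$ is a finite union of double cosets $\mathrm{Stab}(\h)aK_i$. For our pairs, the sets $E_i(\h)E_i(\h')^{-1}$ do not contain $1$, and they are closed by Fact~\ref{fact:special}. Choose a normal subgroup $G_1$ of finite index in $G_0$ that misses all of them. Label each edge of $\tilde C$ by the corresponding hyperplane of $G_1\backslash\tilde C$. Then the labels of $\h$ and $\h'$ never both occur on one $aZ_i$. Hence
\begin{itemize}
\item[$(*)$] the ends of a path in $Y$ whose labels all occur on one $aZ_i$ are at distance less than $R$.
\end{itemize}

\emph{Step 3. The retraction.}
Let a label act on the vertices of $Y$: it moves a vertex along the edge of $Y$ with this label, if there is one, and fixes it otherwise. This is an involution. By specialness and the convexity of $Y$, the involutions of crossing hyperplanes commute. Fix a vertex $y_0\in Y$ and let $g\in G_1$ act by the word read along a path from $y_0$ to $gy_0$. This is a right action that commutes with $H_1=H\cap G_1$, and $y_0\cdot h=hy_0$, for $h\in H_1$. So
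\[G_2=\{g\in G_1: y_0\cdot g\in H_1y_0\}\]
is a subgroup of finite index, and $y_0\cdot g=\rho(g)y_0$ defines a retraction $\rho\colon G_2\to H_1$.

Let $g\in G_2\cap aK_ia^{-1}$. There are paths from $y_0$ to $g^ny_0$ that lie in $aZ_i$, except for initial and final segments of length independent of $n$. By $(*)$ the vertices $\rho(g)^ny_0$ form a bounded set, so $\rho(g)=1$.

Finally, let $K_0$ be the intersection of $K$ with the normal core of $G_2$ in $G$. All conjugates of $K_0$ lie in $\ker\rho$. Given $\Lambda$, we take for $N$ the normal core of $\rho^{-1}(\Lambda\cap H_1)$.
\end{proof}

For the rest of the section we fix a part of positive genus. Its group need not be word-hyperbolic, so we pass to a suitable quotient of one piece of $M$. Cut $M$ along its JSJ tori into Seifert fibred and atoroidal pieces \cite{JS}. Every closed surface in $\Sigma\times I$ separates, so the pieces form a tree.

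Let $V$ be a piece. For each torus $F\subseteq\partial V$ let $O_F$ be the portion of $M$ beyond $F$, where $O_F=F$ if $F\subseteq\partial M$. We shall choose homomorphisms $\theta_F\colon\pi_1O_F\to\Z$ that are non-zero on $\pi_1F$. Let $\mu_F$ generate $\ker\theta_F\cap\pi_1F$.

If $F$ alone bounds a compact submanifold of $\Sigma\times I$, we take $\theta_F$ to be a restriction of an integral cohomology class of this submanifold. Such a class exists by Poincar\'e duality. The remaining tori occur only in genus $1$ and are treated in Lemma~\ref{lm:one}.

Let $p$ be a homomorphism from $\pi$ to a finite group and let $k_F$ be the order of $p(\mu_F)$. Since $\pi$ is residually finite \cite{He}, we can make all $k_F$ as large as we wish. Put
\[G_V=\pi_1V/\langle\!\langle\mu_F^{k_F}: F\subseteq\partial V\text{ a torus}\rangle\!\rangle .\]

\begin{lemma}\label{lm:ext}
Let $N_V\le\ker p$ be a normal subgroup of finite index in $\pi_1V$ that contains all $\mu_F^{k_F}$. There is a normal subgroup $N$ of finite index in $\pi$ such that $N\cap\pi_1V=N_V$ and
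\[N\cap\pi_1O_F=\{g\in\pi_1O_F\cap\ker p:\ \theta_F(g)\in\theta_F(N_V\cap\pi_1F)\}.\]
\end{lemma}

\begin{proof}
The right side is a normal subgroup $N_F$ of finite index in $\pi_1O_F$. We have $N_F\cap\pi_1F=N_V\cap\pi_1F$, because $\pi_1F\cap\ker p\cap\ker\theta_F=\langle\mu_F^{k_F}\rangle\le N_V$. Hence $\pi$ maps onto the fundamental group of a tree of the finite groups $\pi_1V/N_V$ and $\pi_1O_F/N_F$. This group is virtually free, so it has a finite quotient in which all vertex groups embed.
\end{proof}

\begin{lemma}\label{lm:two}
If the genus of $\Sigma$ is at least $2$ then $\Gamma^-$ is independent of $\Gamma^+$ in $\pi$.
\end{lemma}

\begin{proof}
A torus has no mapping of degree one onto $\Sigma$, so one piece $V$ contains both $\Sigma_-$ and $\Sigma_+$. It is atoroidal. Each torus $F$ is compressible in $\Sigma\times I$, hence it bounds a solid torus or lies in a ball. In both cases $\mu_F$ is trivial in $\pi_1\Sigma$. Therefore $\Gamma^\pm$ embed in $G_V$ as retracts.

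By Thurston's hyperbolization theorem, $\pi_1V$ is hyperbolic relative to its boundary tori. For large $k_F$ the group $G_V$ is then word-hyperbolic \cite{Os}, and its retracts are quasiconvex. The kernel of $p$ on $G_V$ is $\pi_1W$, where $W$ is the cover of $V$ defined by $p$, with its tori filled along the lifts of $\mu_F^{k_F}$. The boundary of $W$ is incompressible and consists of the preimages $\partial_\pm W$ of $\Sigma_\pm$. We claim that, for large $k_F$, the manifold $W$ is irreducible and no incompressible annulus joins $\partial_-W$ to $\partial_+W$.

We use the characteristic decomposition of $V$ along essential annuli with boundary in $\Sigma_-\cup\Sigma_+$ (see \cite{JS,Bo}). Each block is an $I$-bundle, or is Seifert fibred, or its double along $\Sigma_-\cup\Sigma_+$ is hyperbolic of finite volume. We thicken the annuli and count them among the fibred blocks. Since $\Gamma^\pm$ are separated, each fibred block meets exactly one of $\Sigma_\pm$, and adjacent fibred blocks meet the same one. Their doubles are Seifert fibred with incompressible boundary.

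The double $DW$ of $W$ is assembled from finite covers of the doubled blocks, after the orbifold fillings along $\mu_F^{k_F}$ and their mirror images. For large $k_F$ the hyperbolic blocks remain hyperbolic, by the hyperbolic Dehn surgery theorem \cite{Th}. Suppose that $F$ lies in a fibred block. The fibre is homotopic to an essential curve in $\Sigma_\pm$, so it is not $\mu_F^{\pm1}$. The doubled block has at least three boundary tori, so its base orbifold has negative Euler characteristic. This remains true after the fillings, which add cone points of order at least $k_F$.

Thus $DW$ is glued from hyperbolic and Seifert manifolds along incompressible tori. It is irreducible, and hence so is $W$. Every incompressible torus in $DW$ is isotopic into a connected union of Seifert blocks, and such a union misses $\partial_-W$ or $\partial_+W$. But the double of an incompressible annulus from $\partial_-W$ to $\partial_+W$ would be an incompressible torus containing a loop that crosses each of these closed surfaces once. This proves the claim.

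By Fact~\ref{fact:ann}, the torsion-free groups $\Gamma^\pm$ are separated in $G_V$. By Fact~\ref{fact:special} and Lemma~\ref{lm:cube}, $\Gamma^-$ is independent of $\Gamma^+$ in $G_V$. Pull the resulting normal subgroups back to $\pi_1V$, intersect them with $\ker p$ and apply Lemma~\ref{lm:ext}.
\end{proof}

\begin{lemma}\label{lm:one}
If $\Sigma$ is a torus then $\Gamma^-$ is independent of $\Gamma^+$ in $\pi$.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_s$ be the pieces on the path from $\Sigma_-$ to $\Sigma_+$. The tori on this path project to $\Sigma$ with degree $\pm1$, so we identify their groups, and also $\Gamma^\pm$, with $\Gamma=\pi_1\Sigma=\Z^2$. Call a primitive $\alpha\in\Gamma$ \emph{good} if there is $K_0\le\Gamma^+$ of finite index such that, for each $n\geq1$, some normal subgroup $N\ge K_0$ of finite index in $\pi$ satisfies $N\cap\Gamma^-\le\Z\alpha+n\Gamma$. It suffices to find two non-parallel good elements and to intersect the corresponding subgroups.

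Let $V=V_j$ and let $F_-,F_+$ be its tori on the path. Let $\alpha$ be the fibre if $V$ is Seifert fibred, and any primitive element if $V$ is hyperbolic. We show that $\alpha$ is good. Let $\theta_{F_\pm}$ be the projections to $\Gamma/\Z\alpha\cong\Z$, and take all $k_F$ large.

If $V$ is hyperbolic, put $G=G_V$. This is the group of a closed hyperbolic orbifold in which the cores of the fillings are distinct geodesics \cite{Th}. If $V$ is Seifert fibred, let $G$ be the quotient of $G_V$ by the fibre. Since $V$ is not a thickened torus, $G$ is the group of a hyperbolic $2$-orbifold, and $F_\pm$ give two distinct boundary circles. In both cases $G$ is word-hyperbolic and virtually special. The images of $\pi_1F_\pm$ are infinite and virtually cyclic, and conjugates of one meet the other in finite groups. The homomorphism $\theta_{F_-}$ on $\pi_1F_-$ factors through its image in $G$.

Lemma~\ref{lm:cube} now gives subgroups $N_V$ as in Lemma~\ref{lm:ext} with $\theta_{F_-}(N_V\cap\pi_1F_-)\le n\Z$, all of which contain a fixed subgroup of finite index in $\pi_1F_+$. Since $\Sigma_\pm\subseteq O_{F_\pm}$, Lemma~\ref{lm:ext} shows that $\alpha$ is good.

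We are done if some $V_j$ is hyperbolic. Otherwise $s\ge2$, because $\Gamma^\pm$ are separated. The fibres of $V_1$ and $V_2$ are then non-parallel, by the minimality of the JSJ decomposition.
\end{proof}

\begin{theorem}\label{thm:sep}
For any part of a virtual link, each subgroup of finite index in $\pi$ contains a normal subgroup $N$ of finite index in $\pi$ such that the images of $\Gamma^-$ and $\Gamma^+$ are separated in $\pi/N$.
\end{theorem}

\begin{proof}
In genus $0$ the groups $\Gamma^\pm$ are trivial. Otherwise let $K_0\le\Gamma^+$ be given by Lemma~\ref{lm:two} or~\ref{lm:one}, and let $N_0$ be the normal core of the given subgroup. Among the normal subgroups of finite index in $\pi$ that lie between $K_0\cap N_0$ and $N_0$, choose $N_1$ with $N_1\cap\Gamma^+$ minimal. Put $e=[\pi:N_1]$.

The profinite completion of a surface group is torsion-free. By compactness, there is $\Lambda\le\Gamma^-$ of finite index such that, for $h\in\Gamma^-$, the condition $h^e\in\Lambda$ implies $h\in N_1$. Independence and the choice of $N_1$ give a normal subgroup $N\le N_1$ of finite index with $N\cap\Gamma^-\le\Lambda$ and $N\cap\Gamma^+=N_1\cap\Gamma^+$.

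Let $h\in\Gamma^-$ and $k\in\Gamma^+$ be conjugate modulo $N$. Then $k^e\in N$, so $h^e\in\Lambda$ and $h\in N_1$. Hence $k\in N_1\cap\Gamma^+\le N$.
\end{proof}

\section{Finite solutions}\label{sec:pro}

We now build finite solutions from the quotients of Theorem~\ref{thm:sep} and pass to their inverse limit.

Call a system $(\pi,\Gamma^-,\Gamma^+,Q)$ \emph{residually separated} if $\Gamma^\pm$ are retracts of $\pi$ and the conclusion of Theorem~\ref{thm:sep} holds. Fix finitely many such systems $\Sy_i=(\pi_i,\Gamma_i^-,\Gamma_i^+,Q_i)$. Consider the category of finite exact systems $\Sy$ equipped with morphisms $\varphi_i\colon\Sy_i\to\Sy$. It has finite products and, by the uniqueness of factorization, equalizers. So it is cofiltered, and we obtain profinite groups
\begin{equation}\label{eq:lim}
P=\varprojlim\Pi\qquad\text{and}\qquad P^\pm=\varprojlim H^\pm\le P,
\end{equation}
with homomorphisms $\pi_i\to P$ and $\Gamma_i^\pm\to P^\pm$.

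\begin{de}
A profinite group $P$ is \emph{projective over} homomorphisms $\iota_i\colon B_i\to P$ if the following holds. Let $\varepsilon\colon E\to A$ be an epimorphism of finite groups, let $\alpha\colon P\to A$ be a continuous homomorphism and let homomorphisms $\psi_i\colon B_i\to E$ satisfy $\varepsilon\psi_i=\alpha\iota_i$. Then there is a continuous homomorphism $\psi\colon P\to E$ with $\varepsilon\psi=\alpha$ and $\psi\iota_i=\psi_i$, for all $i$.
\end{de}

Taking $A=1$ we see that the closure of $\iota_i(B_i)$ is the profinite completion $\widehat B_i$. Groups $B_i$ that are trivial or infinite cyclic may be omitted from the family.

\begin{proposition}\label{prop:proj}
The groups $P^-$, $P^+$ and $P$ are projective over the families $(\Gamma_i^-)$, $(\Gamma_i^+)$ and $(\pi_i)$, respectively.
\end{proposition}

\begin{proof}
A continuous homomorphism from one of these limits to a finite group factors through a term $\Sy=(\Pi,H^-,H^+,Q)$. After pulling back $E$ we may assume that $A$ is $H^-$, $H^+$ or $\Pi$. We need a term $\tilde\Sy\to\Sy$ on which $\psi$ can be defined.

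It suffices to construct its groups and to lift the group homomorphisms $\varphi_i$ to $\tilde\varphi_i$. Indeed, we can then take $\tilde Q=\{(x,g)\in Q\times\tilde\Pi: g\text{ maps to }\partial(x)\}$, with conjugation in the second coordinate and $\partial(x,g)=g$. An element $x\in Q_i$ is sent to $(\varphi_i(x),\tilde\varphi_i(\partial x))$.

Let $A=H^-$. Choose finite quotients $A_i$ of $\pi_i$ in which the images $A_i^\pm$ of $\Gamma_i^\pm$ are separated, and such that $\varphi_i$ factors through $A_i$ and $\psi_i$ through $A_i^-$. Put $R=E\times\prod_iA_i$ and let $\eta\colon R\to H^-$ be induced by $\varepsilon$. Embed $A_i^-$ in $R$ using $\psi_i$ and the inclusion into the factor $A_i$. Identify $H^-$ with the $\Pi$-set $\Pi/H^+$ and consider the $\pi_i$-set
\[\Omega_i=\Pi/H^+\times A_i/A_i^+\times\{1,\dots,n_i\},\]
where the action on the last factor is trivial and $n_i$ is chosen so that $|\Omega_i|=|R|$.

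The group $A_i^-$ acts freely on $R$ and, since $A_i^\pm$ are separated, on $\Omega_i$. Both sets map equivariantly onto $H^-$, with all fibres of the same size. So there is an $A_i^-$-equivariant bijection $\Omega_i\to R$ over $H^-$ that sends $(H^+,A_i^+,1)$ to $1$. Through it $\pi_i$ acts on $R$. In this action $\eta$ is equivariant, $\Gamma_i^-$ acts by left translations and $\Gamma_i^+$ fixes $1$. Let
\[\tilde\Pi=\{(s,g)\in\mathrm{Sym}(R)\times\Pi:\ \eta s=g\eta\}.\]
Let $\tilde H^-\cong R$ consist of the pairs $(\ell_a,\eta(a))$, where $\ell_a$ is the left translation by $a\in R$, and let $\tilde H^+$ be the stabilizer of $1\in R$. This is an exact factorization because $\tilde H^-$ acts regularly on $R$. The actions of the $\pi_i$ give the lifts $\tilde\varphi_i$, and the projection $R\to E$ gives $\psi$. The case $A=H^+$ is symmetric.

Let $A=\Pi$. Apply the first case to $\varepsilon^{-1}(H^-)\to H^-$ and the restrictions of the $\psi_i$. We obtain $\tilde\Sy$ and a homomorphism $\psi^-\colon\tilde H^-\to E$. The fibre product $\tilde\Pi\times_\Pi E$ is factorized exactly by the graph of $\psi^-$ and the full preimage of $\tilde H^+$. The required lifts are $(\tilde\varphi_i,\psi_i)$, and $\psi$ is the projection to $E$.
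\end{proof}

It remains to recover the groups $\widehat B_i$ from $P$. This is a profinite Kurosh theorem in the spirit of Wilton and Zalesskii \cite{WZ}. We refer to \cite{RZ} for profinite modules. Call a group \emph{tight} if it is the group of a closed orientable surface of positive genus, or the group $\pi$ of a part other than the unknot.

\begin{lemma}\label{lm:tight}
Let $B$ be tight and let $\Delta$ be a projective profinite $\F[[\widehat B]]$-module. Then $H^1(B;\Delta)=0$, and no non-zero element of $\Delta$ is fixed by a subgroup of finite index in $B$.
\end{lemma}

\begin{proof}
The module $\Delta$ is a direct summand of a product of copies of $\F[[\widehat B]]$, so we may assume that $\Delta=\F[[\widehat B]]$. The second claim holds because each subgroup of finite index in $B$ has a subgroup of index $2$.

We have $B=\pi_1M$, for a compact aspherical manifold $M$ of dimension $d\in\{2,3\}$ whose boundary is empty or incompressible. (For a part of genus $0$ we take the exterior in $S^3$.) By Poincar\'e duality,
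\[H^1(B;\F[[\widehat B]])=\varprojlim H_{d-1}(\tilde M,\partial\tilde M;\F),\]
where $\tilde M$ runs over the finite regular covers. For $d=2$, passing to the homology covers modulo $2$ shows that the limit is zero.

Let $d=3$. Groups of compact $3$-manifolds are good in the sense of Serre (see \cite{AFW}), which gives $\varprojlim H_2(\tilde M;\F)=0$. Moreover, $B$ induces the full profinite topology on each boundary subgroup: the groups $\Gamma^\pm$ are retracts, and abelian subgroups are separable by Hamilton's theorem \cite{Ham}. Hence $\varprojlim H_1(\partial\tilde M;\F)=0$. We conclude by the exact sequence of the pair, since inverse limits of finite groups preserve exactness.
\end{proof}

\begin{lemma}\label{lm:kurosh}
Let $P$ be projective over tight groups $B_1,\dots,B_k$, where $k\ge0$.
\begin{enumerate}
\item If $B$ is tight and $\widehat B$ is embedded in $P$ then $B$ fixes exactly one point of $\Omega=P\sqcup\bigsqcup_iP/\widehat B_i$.
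\item If $P$ is also projective over tight groups $C_1,\dots,C_l$ then $k=l$ and, after renumbering, $\widehat B_i$ and $\widehat C_i$ are conjugate in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The elements of $\F[[\Omega]]$ are the finitely additive $\F$-valued measures on the clopen subsets of $\Omega$. Let $\Delta$ be the submodule of measures of total mass $0$. For each finite $\F[[P]]$-module $J$, Shapiro's lemma gives an exact sequence
\[H^1(P;J)\to\bigoplus_iH^1(\widehat B_i;J)\to\mathrm{Ext}^1_{\F[[P]]}(\Delta,J)\to H^2(P;J)\to\bigoplus_iH^2(\widehat B_i;J).\]
Projectivity over the $B_i$, applied to split extensions with kernel $J$, shows that the first arrow is onto. Applied to arbitrary extensions, it shows that the last arrow is injective. Hence $\Delta$ is a projective module over $\F[[P]]$, and therefore over $\F[[\widehat B]]$.

By Lemma~\ref{lm:tight}, there is exactly one $B$-invariant measure $\nu$ of mass $1$. For a clopen set $Y$, the measure $\nu|_Y-\nu(Y)\nu$ lies in $\Delta$ and is fixed by a subgroup of finite index, so it is zero. Thus $\nu(Y\cap Z)=\nu(Y)\nu(Z)$, for all clopen $Y,Z$. By compactness $\nu$ is concentrated at a point, which is the unique fixed point.

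(2) By (1), each $\widehat C_j$ lies in a conjugate of some $\widehat B_i$, and this conjugate lies in some $g\widehat C_{j'}g^{-1}$. The uniqueness in (1) gives $j'=j$ and $g\in\widehat C_j$, so both inclusions are equalities. By symmetry, $j\mapsto i$ is a bijection.
\end{proof}

\section{The virtual genus}\label{sec:genus}

We are ready for the main results. A standard counting argument, in the style of Lov\'asz, leads from numbers to functors.

\begin{lemma}\label{lm:count}
Let $B$ and $C$ be finitely generated biquandles with $|\Hom(B,X)|=|\Hom(C,X)|$, for each finite biquandle $X$. Then the functors $\Hom(B,-)$ and $\Hom(C,-)$ on finite biquandles are isomorphic.
\end{lemma}

\begin{proof}
By induction on $|X|$, the numbers of surjective homomorphisms agree too. So $B$ and $C$ have the same finite quotients. Let $B_n$ be the largest quotient of $B$ that embeds in a product of biquandles with at most $n$ elements, and define $C_n$ likewise. These biquandles are finite and each is a quotient of the other, so they are isomorphic. An isomorphism $B_{n+1}\to C_{n+1}$ induces an isomorphism $B_n\to C_n$, and K\H onig's lemma gives a compatible sequence. Finally, $\Hom(B,X)=\Hom(B_n,X)$, for $n\ge|X|$.
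\end{proof}

\begin{theorem}\label{thm:main}
Let $L_1$ and $L_2$ be virtual links with $\col_X(L_1)=\col_X(L_2)$, for each finite biquandle $X$. Then $L_1$ and $L_2$ have the same virtual genus. More precisely:
\begin{enumerate}
\item for each $g\ge1$, they have the same number of parts of genus $g$;
\item their parts other than unknots can be matched so that the groups of matched parts have isomorphic profinite completions.
\end{enumerate}
\end{theorem}

\begin{proof}
The colourings of a diagram are the homomorphisms from the biquandle presented by its edges and crossings. By Lemma~\ref{lm:count}, the colouring functors of $L_1$ and $L_2$ on finite biquandles are isomorphic. By Proposition~\ref{prop:col}, the limits \eqref{eq:lim} for the parts of $L_1$ and for the parts of $L_2$ are taken over isomorphic diagrams. So we may identify them.

The systems of the parts are residually separated by Theorem~\ref{thm:sep}. Hence, by Proposition~\ref{prop:proj}, the group $P^-$ is projective over the surface groups of either link, and $P$ is projective over the groups of the parts of either link. Both claims follow from Lemma~\ref{lm:kurosh}(2), because the profinite completion of the surface group of genus $g$ has abelianization $\widehat\Z^{2g}$.
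\end{proof}

\begin{corollary}
A virtual link $L$ with $k$ components is the unlink if and only if $\col_X(L)=|X|^k$, for each finite biquandle $X$. In particular, every non-trivial virtual knot is distinguished from the unknot by a finite biquandle.
\end{corollary}

\begin{proof}
The unlink has $|X|^k$ colourings. If $L$ has the same numbers then all its parts are unknots, by Theorem~\ref{thm:main}(2).
\end{proof}

Classicality can be tested without a second link for comparison.

\begin{theorem}\label{thm:classical}
A virtual link $L$ is classical if and only if $\col_X(L)=\col_{X'}(L)$, for each finite biquandle $X$.
\end{theorem}

\begin{proof}
Necessity is the theorem of \cite{IT}, and it has a short proof in our terms. By Theorem~\ref{thm:exact}, $X$ comes from an exact system $(\Pi,H^-,H^+,X)$. Then $X'$ comes from $(\Pi,\Pi,1,X)$. For a classical link the groups $\Gamma^\pm$ are trivial, so the morphisms into the two systems are the same and Proposition~\ref{prop:col} applies.

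Conversely, assume that the numbers agree. Colourings by $X'$ are the homomorphisms to $X$ from a finitely presented biquandle, since $r'$ is given by terms. By Lemma~\ref{lm:count}, the functors of colourings of $L$ by $X$ and by $X'$ are isomorphic.

Let $Q_L$ be the quandle presented by the edges of the diagram and the relations $u=x\triangleright y$, $v=x$ at the crossings. Let $A_L$ be the group generated by symbols $\partial(x)$, for $x\in Q_L$, with the relations $\partial(x\triangleright y)=\partial(x)\partial(y)\partial(x)^{-1}$. It acts on $Q_L$ by $\partial(x)y=x\triangleright y$. The system $\Sy_0=(A_L,1,1,Q_L)$ is clearly residually separated. If $X$ comes from an exact system $\Sy$ then, by Lemma~\ref{lm:biq}, the colourings by $X'$ are exactly the morphisms $\Sy_0\to\Sy$.

So the group $P^-$ for the parts of $L$ is isomorphic to the group $P^-$ for $\Sy_0$. By Proposition~\ref{prop:proj}, it is projective both over the surface groups of $L$ and over the empty family. By Lemma~\ref{lm:kurosh}(2), the link $L$ has no part of positive genus.
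\end{proof}

\begin{example}
Let $X=\Z/n\Z$, with $n\geq2$, and $r(x,y)=(y+1,x-1)$. Then $r'(x,y)=(y,x)$. The virtual Hopf link has one crossing and its colourings are the pairs with $r(x,y)=(y,x)$. It has no colouring by $X$ and $n^2$ colourings by $X'$. Theorem~\ref{thm:classical} says that every non-classical link has a finite witness of this kind.
\end{example}

Call a virtual knot \emph{hyperbolic} if the exterior of its minimal representative has a complete hyperbolic metric of finite volume. Here we take the exterior in $S^3$ in genus $0$, the surfaces $\Sigma_\pm$ are cusps in genus $1$, and they are totally geodesic in higher genus.

\begin{corollary}
Only finitely many hyperbolic virtual knots have any given collection of colouring numbers $(\col_X)_X$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, all such knots have the same genus $g$ and the same group $\widehat\pi$. Let $D$ be the exterior if $g\le1$, and its double along $\Sigma_-\cup\Sigma_+$ otherwise. This is a hyperbolic manifold of finite volume.

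Let $g\ge2$ and consider two of the knots. Lemma~\ref{lm:kurosh}(2) shows that their groups $\widehat\pi$ are conjugate in $P$, as are their groups $\widehat\Gamma^-$ and their groups $\widehat\Gamma^+$. After identifying the groups $\widehat\pi$ by a conjugation, the remaining conjugating elements lie in $\widehat\pi$, by the uniqueness in Lemma~\ref{lm:kurosh}(1). The profinite completion of $\pi_1D$ depends only on $\widehat\pi$ and these two conjugacy classes of subgroups. So, in every genus, it is the same for all our knots.

Liu \cite{Liu} proved that only finitely many hyperbolic $3$-manifolds of finite volume have groups with a given profinite completion. Each of them has a finite isometry group, and for $g\ge2$ the exterior is the quotient of $D$ by an isometric reflection. Hence there are finitely many exteriors. Filling $D$ along the meridian, and along its mirror image if $g\ge2$, gives $S^3$, a thickened torus or $\Sigma\times S^1$. None of these is hyperbolic, so each exterior has finitely many possible meridians \cite{Th}. Finally, the exterior and the meridian determine the knot up to orientation and mirror images, because every homeomorphism of $\Sigma\times I$ is isotopic to a product \cite{Wa}.
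\end{proof}

\end{document}
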